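# Joint distribution of the free energy and the mirror overlap of the directed polymer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the continuum directed polymer in dimension 1+1, with one end fixed and with partition function $Z(x)$ at the other end. We prove that the joint Laplace transform of $Z(x)$ and $Z(y)$ factorizes exactly, at every time and every separation, once a single term is added to the exponent. This term is the mirror overlap $\int_0^\infty Z(x-r)Z(y+r)\,dr$. It follows that the joint distribution of the free energy and the overlap is given by a product of two Fredholm determinants. The known free-energy distribution is one of its marginals. We also obtain an exact expression for the free-energy covariance, and at large time new identities for the Airy$_2$ process. The proof uses the Bethe Ansatz on a lattice model for which the replica series can be resummed rigorously.

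---

The free energy of the continuum directed polymer (DP) is, up to a factor, the height in the Kardar-Parisi-Zhang (KPZ) equation. Calabrese, Le Doussal and Rosso [1] found its distribution for fixed endpoints and arbitrary length, in terms of a Fredholm determinant. The same distribution was obtained in [2,3] and proved in [4]. One-point formulas for flat and stationary initial data followed [5]. At large time the whole spatial profile is now known to converge [6] to the Airy$_2$ process [7].

Joint distributions at finite time are harder. Replicas ending at one point scatter off those ending at another, which destroys the determinantal structure used in [1]. The two-point calculations of [8] treat this with a factorization assumption. Rigorous two-point formulas for lattice models take the form of multiple integrals or series of such integrals [9]. At zero temperature there is one suggestive simplification. Last passage percolation in a centrally symmetric environment splits into two independent problems [10], and Baik and Liu deduced from this the law of the maximum of the Airy$_2$ process averaged with its mirror image [11].

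Here we show that the scattering between the two groups of replicas is cancelled exactly by one observable, the *mirror overlap*

$$W_{x,y}=\int_0^\infty Z(x-r)\,Z(y+r)\,dr,\qquad x\le y. \tag{1}$$

Our main result is that for every length $t>0$, all $x\le y$ and all $u,v\ge0$,

$$\boxed{\;\mathbb E\,e^{-uZ(x)-vZ(y)-uvW_{x,y}}=Q\big(ue^{-x^2/2t}\big)\,Q\big(ve^{-y^2/2t}\big)\;} \tag{2}$$

where $Q$ is the Fredholm determinant of [1], recalled in (5). The formula of [1] is the case $v=0$. For $x=y$, Eq. (2) determines the full joint law of $Z(x)$ and $W_{x,x}$. For $x<y$ it gives an exact description of the correlations between two endpoints. We first prove a lattice version for integer moments, then resum it and pass to the continuum.

We use two models.

(i) *continuum model:* $Z(x)=Z(t,x)$ is the Itô solution of $\partial_tZ=\frac12\partial_x^2Z+\xi Z$ with $Z(0,\cdot)=\delta_0$, where $\xi$ is space-time white noise. We write $H=\ln Z$, so the free energy is $-TH$. The parameter $\lambda$ of [1] is $(t/8)^{1/3}$. With $p_t$ the heat kernel, $Z(x)$ is the sum over $k\ge0$ of the multiple Wiener integrals of

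$$f_k=p_{\tau_1}(y_1)\,p_{\tau_2-\tau_1}(y_2-y_1)\cdots p_{t-\tau_k}(x-y_k),\qquad 0<\tau_1<\dots<\tau_k<t. \tag{3}$$

The $L^2$ norms, integrated over $x$ as well, are

$$\|f_k\|^2=\frac{t^{(k-1)/2}}{2^{k+1}\,\Gamma(\frac{k+1}2)}. \tag{4}$$

These are summable, so $Z\in L^2(\mathbb R)$ and $W_{x,y}$ is finite. The function $Z$ is continuous and positive, and $H(x)$ has finite variance [12]. Moreover $Z(x)$ has the law of $e^{-x^2/2t}Z(0)$, and [1–4]

$$Q(u)=\mathbb E\,e^{-uZ(0)}=\mathrm{Det}(1-K_u)_{L^2(0,\infty)},\qquad K_u(a,b)=\int_{\mathbb R}\frac{\mathrm{Ai}(a+r)\,\mathrm{Ai}(b+r)}{1+u^{-1}e^{t/24-\gamma r}}\,dr, \tag{5}$$

with $\gamma=(t/2)^{1/3}$.

(ii) *discrete model:* We use the strict-weak polymer [13],

$$Y_{s+1}(j)=G_{s,j}Y_s(j)+Y_s(j-1),\qquad Y_0(j)=\delta_{j,0},\qquad j\in\mathbb Z, \tag{6}$$

where the $G_{s,j}$ are independent Gamma variables of shape $\theta$ and scale 1. Fix $N$ and write $Y=Y_N$. For $0\le j\le N$, $Y(j)$ is a homogeneous polynomial of degree $N-j$ in the $G$'s, and otherwise it vanishes. For $0\le m\le n<N$ the lattice mirror overlap is

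$$V=\sum_{r\ge0}Y(m-r)\,Y(n+1+r).$$

We now set up the Bethe Ansatz for (6). The tools in (7)–(12) are known [13–15], and we include short proofs to fix the normalizations. For a Laurent polynomial $g(z_1,\dots,z_k)$ define

$$\langle g\rangle=\oint\prod_{i}\frac{dz_i}{2\pi i\,z_i}\prod_{i<j}\frac{z_i-z_j}{z_i-z_j-1}\;g,\qquad \mathcal Sg=\sum_{\sigma\in S_k}\sigma\Big[g\prod_{i<j}\Big(1+\frac1{z_i-z_j}\Big)\Big]. \tag{7}$$

The contours are circles about the origin with $|z_i|>|z_{i+1}|+1$, and $\sigma$ permutes the variables. Thus $\langle g\rangle$ is a constant term, with each two-body factor expanded as $1+\sum_{r\ge0}(z_j+1)^rz_i^{-r-1}$. The expanded weight contains no positive power of $z_1$ and no negative power of $z_k$. Its $z_1^0$ coefficient is the weight for $z_2,\dots,z_k$.

The first property we need is

$$\langle f\,\mathcal Sg\rangle=k!\,\langle fg\rangle\qquad\text{for symmetric }f. \tag{8}$$

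Let $s_i$ exchange $z_i$ and $z_{i+1}$, and set $T_i=s_i+(z_i-z_{i+1})^{-1}(1-s_i)$. Then $T_ig-g$ equals $z_i-z_{i+1}-1$ times an $s_i$-invariant Laurent polynomial. In $\langle f(T_ig-g)\rangle$ the pole separating the two contours therefore cancels. The contours can be merged, and the integral vanishes by antisymmetry.

The $T_i$ generate an action $\sigma\mapsto T_\sigma$ of $S_k$ [14], and $\sum_\sigma T_\sigma=\mathcal S$. Indeed, the image of this sum is $T_i$-invariant, hence symmetric, so the sum is determined by the coefficient of the longest permutation. That coefficient is $\prod_{i<j}(1-\frac1{z_i-z_j})$, as it is in $\mathcal S$. This proves (8), and shows that $\mathcal S1=k!$. The same proof applies when we symmetrize only a block of consecutive variables in which $f$ is symmetric.

The second property is orthogonality. For $\beta=(\beta_1\ge\dots\ge\beta_k\ge0)$ put $z^{-\beta}=\prod_i z_i^{-\beta_i}$ and $z^{\bar\beta}=\prod_i z_{k+1-i}^{\beta_i}$. Let $\beta!$ be the product of the factorials of the multiplicities in $\beta$, zeros included. Then

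$$\langle z^{-\alpha}\,\mathcal Sz^{\bar\beta}\rangle=\beta!\,\delta_{\alpha\beta}. \tag{9}$$

If $\alpha_1>\beta_1$, only negative powers of $z_1$ occur and the bracket vanishes. By (8) the bracket also equals $\langle z^{\bar\beta}\mathcal Sz^{-\alpha}\rangle$. If $\alpha_1<\beta_1$, only positive powers of $z_k$ occur there, and it vanishes again. If $\alpha_1=\beta_1$, only the leading coefficient of $\mathcal Sz^{\bar\beta}$ in $z_1$ contributes. This coefficient is the multiplicity of $\beta_1$ times the corresponding polynomial for $(\beta_2,\dots,\beta_k)$, so (9) follows by induction.

The top-degree part of $\mathcal Sz^{\bar\beta}$ is $\beta!$ times a monomial symmetric polynomial. These polynomials therefore form a basis, and every symmetric polynomial expands as

$$f=\sum_\beta\frac{\langle z^{-\beta}f\rangle}{\beta!}\,\mathcal Sz^{\bar\beta}. \tag{10}$$

The moments of (6) are [13]

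$$\mathbb E\prod_{i=1}^kY_s(n_i)=\Big\langle\prod_{i=1}^kz_i^{-n_i}(\theta+z_i)^s\Big\rangle,\qquad n_1\ge\dots\ge n_k. \tag{11}$$

For $s=0$ this follows from the remarks after (7). For the induction step, let $(\theta)_c$ be the rising factorial. Taking the residue at $z_c=0$ and shifting the other variables by one gives, inductively, $\langle\prod_{i\le c}(\theta+z_i)\rangle=(\theta)_c$. Hence (10) yields

$$\prod_{i=1}^c(\theta+z_i)=\frac1{c!}\,\mathcal S\sum_{j=0}^c\binom cj(\theta)_{c-j}\,z_{c-j+1}\cdots z_c . \tag{12}$$

Apply (12) and (8) to each block of $c$ equal indices $n_i$. The result is the binomial expansion of $(GY_s(n)+Y_s(n-1))^c$ averaged over $G$, because $\mathbb E\,G^{c-j}=(\theta)_{c-j}$. This proves (11).

We can now compare two groups of replicas in independent environments with two groups in the same environment. Use the variables $z_1,\dots,z_k,w_1,\dots,w_l$, in this order. By (11),

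$$\mathbb E\,Y(n)^k\;\mathbb E\,Y(m)^l=\Big\langle\Pi\prod_{a}z_a^{-n}(\theta+z_a)^N\prod_bw_b^{-m}(\theta+w_b)^N\Big\rangle,\qquad \Pi=\prod_{a,b}\Big(1-\frac1{z_a-w_b}\Big), \tag{13}$$

since $\Pi$ cancels all factors in (7) that couple the two groups. We regard $\Pi$ as a power series in the $1/z_a$ whose coefficients are symmetric polynomials in $w$. Terms of sufficiently negative total degree in $z$ do not contribute to (13), so no question of convergence arises.

Expand $\Pi$ in the variables $w$ using (10), with $c_\beta(z)=\langle w^{-\beta}\Pi\rangle$. To compute $c_\beta$, push the contour of $w_1$ to infinity. Infinity contributes only if $\beta_1=0$. At the pole $w_1=z_a$, the two-body factors involving $w_1$ cancel the remaining factors of $\Pi$ that couple $z_a$ to $w_2,\dots,w_l$. With $\beta'=(\beta_2,\dots,\beta_l)$ we get

$$c_\beta(z)=\delta_{\beta_1,0}\,c_{\beta'}(z)-\sum_az_a^{-\beta_1-1}\prod_{a'\ne a}\Big(1+\frac1{z_a-z_{a'}}\Big)\,c_{\beta'}(z\setminus z_a).$$

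The sum over $a$ is the expansion of $\mathcal S$ according to which variable comes first. If $\beta$ has $j_0$ positive parts, iteration therefore gives

$$c_\beta(z)=\sum_{j=j_0}^{\min(k,l)}\binom{l-j_0}{j-j_0}\frac{(-1)^j}{(k-j)!}\,\mathcal S\prod_{i\le j}z_i^{-\beta_i-1}.$$

Substituting into (10) and writing $r=(\beta_1,\dots,\beta_j)$, we obtain

$$\Pi=\sum_{j=0}^{\min(k,l)}\frac{(-1)^j}{(k-j)!\,(l-j)!}\sum_{r_1\ge\dots\ge r_j\ge0}\frac1{r!}\;\mathcal S_z\Big[\prod_{i\le j}z_i^{-r_i-1}\Big]\,\mathcal S_w\Big[\prod_{i\le j}w_{l+1-i}^{r_i}\Big]. \tag{14}$$

This is a rational analogue of the Cauchy identities for Hall-Littlewood functions and their spin deformations [16].

Insert (14) into (13) and remove both symmetrizations by (8), which produces a factor $k!\,l!$. Each term moves $j$ replicas from $n$ to the sites $n+1+r_i$, and $j$ replicas from $m$ to the sites $m-r_i$. The two groups move *away from each other*, so the indices remain ordered and (11) still applies. By the multinomial theorem the sum over $r$ produces $V^j/j!$. Thus

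$$\frac{\mathbb E\,Y(n)^k}{k!}\,\frac{\mathbb E\,Y(m)^l}{l!}=\sum_{j=0}^{\min(k,l)}(-1)^j\,\frac{\mathbb E\big[Y(n)^{k-j}\,Y(m)^{l-j}\,V^j\big]}{(k-j)!\,(l-j)!\,j!}. \tag{15}$$

As an identity between formal series in $u$ and $v$, this reads

$$\mathbb E\,e^{-uY(m)-vY(n)-uvV}=\mathbb E\,e^{-uY(m)}\;\mathbb E\,e^{-vY(n)}. \tag{16}$$

For example, if $N=1$ and $m=n=0$, then $Y(0)=V=G_{0,0}$ and both sides equal $[(1+u)(1+v)]^{-\theta}$. In general, however, the series diverge and (16) needs a proof. We give it, and then draw the consequences, in four stages.

(i) *resummation of the replica series:*

Fix $u,v\ge0$ and set $d_1=N-m$, $d_2=N-n$. Let $\Lambda(\epsilon)$ and $\tilde\Lambda(\epsilon)$ be the left and right sides of (16), with $u,v$ replaced by $u\epsilon^{d_1},v\epsilon^{d_2}$. All moments are finite and the exponents are nonpositive. Hence both functions have asymptotic expansions as $\epsilon\downarrow0$, obtained by expanding the exponentials. By (15) the two expansions agree.

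We now use homogeneity. Collect the finitely many Gamma variables of two independent copies of (6) into one vector, and write it as $R\Delta$. Here $R$ is their sum, a Gamma variable of some shape $\kappa$, and $\Delta$ is an independent random point of the unit simplex. Since $V$ has degree $d_1+d_2-1$, the substitution $X=\epsilon R$ gives

$$\Lambda(\epsilon)=\frac{\epsilon^{-\kappa}}{\Gamma(\kappa)}\int_0^\infty X^{\kappa-1}e^{-X/\epsilon}\,\mathbb E\big[h(X)\,e^{-\epsilon\,c(X)}\big]\,dX,$$

where

$$h(X)=e^{-uX^{d_1}Y(m)-vX^{d_2}Y(n)},\qquad c(X)=uvX^{d_1+d_2-1}V,$$

and $Y,V$ are evaluated at $\Delta$. The function $\varphi(x)=J_1(2\sqrt x)/\sqrt x$ is entire and is bounded by 1 for $x\ge0$. Termwise integration shows that

$$e^{-\epsilon c}=1-\int_0^\infty e^{-X'/\epsilon}\,c\,\varphi(cX')\,dX'.$$

By Fubini's theorem,

$$\Lambda(\epsilon)=\frac1{\Gamma(\kappa)}\int_0^\infty R^{\kappa-1}e^{-R}f(\epsilon R)\,dR, \tag{17}$$

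with

$$f(X)=\mathbb E\Big[h(X)-X\int_0^1\nu^{\kappa-1}h(\nu X)\,c(\nu X)\,\varphi\big((1-\nu)X\,c(\nu X)\big)\,d\nu\Big].$$

Because $\Delta$ is bounded, $f$ is entire and polynomially bounded on $[0,\infty)$.

The function $\tilde\Lambda$ has the same representation (17), with $f$ replaced by the entire function

$$\tilde f(X)=\mathbb E\,e^{-uX^{d_1}Y(m)-vX^{d_2}Y'(n)}.$$

Here $Y'$ is the second copy, and both copies are again evaluated at $\Delta$. By Watson's lemma, the coefficient of $\epsilon^k$ in the expansion of (17) is $(\kappa)_k$ times the $k$-th Taylor coefficient of $f$. So $f$ and $\tilde f$ have the same Taylor series and are equal. Taking $\epsilon=1$ proves (16).

(ii) *exact result in the continuum at any time:*

We take the high temperature limit by the chaos method of [17]. Set $\theta=\sqrt{N/4t}$ and

$$Z^N(x)=2^{-N}\theta^{\,j+1-N}\,Y(j)\qquad\text{for }\ \theta x+N/2\in[j,j+1).$$

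Fix $x\le y$, and let $x^+,y^+$ be the right ends of the intervals of constancy containing them. After rescaling $u$ and $v$, Eq. (16) becomes, for large $N$,

$$\mathbb E\,e^{-uZ^N(x)-vZ^N(y)-uv\int_0^\infty Z^N(x^+-r)Z^N(y^++r)\,dr}=\mathbb E\,e^{-uZ^N(x)}\;\mathbb E\,e^{-vZ^N(y)}. \tag{18}$$

Write $G=\theta+\sqrt\theta\,\eta$ and $b_g(j)=2^{-g}\binom gj$. Iterating (6) gives

$$Z^N(x)=\sum_{k\ge0}\ \sum_{0\le s_1<\dots<s_k<N}\ \sum_{j_1,\dots,j_k}\ \prod_{i=0}^k\theta\,b_{s_{i+1}-s_i-1}(j_{i+1}-j_i)\prod_{i=1}^k\frac{\eta_{s_i,j_i}}{2\theta^{3/2}}, \tag{19}$$

with $(s_0,j_0)=(-1,0)$ and $(s_{k+1},j_{k+1})=(N,j)$.

To the site $(s,j)$ attach the space-time cell

$$\Big[\frac{s}{4\theta^2},\frac{s+1}{4\theta^2}\Big)\times\Big[\frac{j-s/2}{\theta},\frac{j+1-s/2}{\theta}\Big).$$

Let $\zeta_{s,j}$ be $2\theta^{3/2}$ times the integral of $\xi$ over this cell. These are independent standard Gaussians. Realize each $\eta_{s,j}$ as an increasing function of $\zeta_{s,j}$. The central limit theorem and the equality of variances give $\rho=\mathbb E\,\eta\zeta\to1$ as $N\to\infty$.

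If $\eta$ is replaced by $\zeta$ in (19), the $k$-th term becomes the multiple Wiener integral of a step function $f_k^N$. By the local central limit theorem, $f_k^N\to f_k$ almost everywhere. Since $\sum_jb_g(j)^2$ is the coefficient of $z^g$ in $(1-z)^{-1/2}$, we have for $k\le N$

$$\|f_k^N\|^2=\frac{\theta^{1-k}}{4^k\,\Gamma(\frac{k+1}2)}\,\frac{\Gamma(N-k+1+\frac{k-1}2)}{\Gamma(N-k+1)}\le\frac{\theta^{1-k}N^{(k-1)/2}}{4^k\,\Gamma(\frac{k+1}2)}=\|f_k\|^2.$$

Almost everywhere convergence together with this bound implies $f_k^N\to f_k$ in $L^2$. By orthogonality, the replacement of $\eta$ by $\zeta$ changes (19) by at most $\sum_k2(1-\rho^k)\|f_k\|^2$ in squared norm. Dominated convergence and (4) now give

$$\mathbb E\int|Z^N(x)-Z(x)|^2\,dx\to0. \tag{20}$$

The integral (1) is a continuous function of $(Z,x,y)\in L^2(\mathbb R)\times\mathbb R^2$. So the integral in (18) converges in probability to $W_{x,y}$. Along a subsequence, (20) also gives $Z^N(x)\to Z(x)$ in probability for almost every $x$. The integrands in (18) are bounded by 1, so (2) holds for almost all $x\le y$. By continuity it holds for all $x\le y$. This completes the proof of (2).

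(iii) *joint distribution and correlations at any time:*

With $Q(u)=\mathbb E\,e^{-uZ(0)}$, both sides of (2) are analytic in the connected domain $|\arg u|,|\arg v|,|\arg u+\arg v|<\pi/2$, and continuous on its closure. Hence (2) holds on that closure. Taking $x=y=0$, we find for all $a,b>0$

$$\mathbb E\,e^{-aZ(0)-bW_{0,0}}=\mathrm{Det}(1-K_{u_+})\,\mathrm{Det}(1-K_{u_-}),\qquad u_\pm=\frac{a\pm\sqrt{a^2-4b}}2. \tag{21}$$

This Laplace transform determines the joint law of the free energy and the mirror overlap. The limit $b\to0$ is the result of [1]. The second variable is itself a partition function: $2W_{0,0}$ describes a polymer of length $2t$ in a disorder that is invariant under rotation by $\pi$ about its midpoint.

For two distinct points, (2) expresses the correlation as a positive quantity,

$$\mathrm{Cov}\big(e^{-uZ(x)},e^{-vZ(y)}\big)=\mathbb E\Big[e^{-uZ(x)-vZ(y)}\big(1-e^{-uvW_{x,y}}\big)\Big]. \tag{22}$$

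There is a more direct statement for the free energy. Define the length

$$\omega_{x,y}=\frac{W_{x,y}}{Z(x)Z(y)}=\int_0^\infty e^{H(x-r)-H(x)+H(y+r)-H(y)}\,dr,$$

which depends only on increments of $H$. Let $Z'=e^{H'}$ be an independent copy of $Z$, and let $\mathcal N$ be a standard Gaussian independent of everything else. Take $u=-iq$ and $v=iqe^s$ in (2), with $q,s$ real. The two sides are then characteristic functions in $q$, so

$$Z(x)-e^sZ'(y)\ \overset{d}{=}\ Z(x)-e^sZ(y)+\mathcal N\sqrt{2e^sW_{x,y}}.$$

The left side is positive exactly when $H(x)-H'(y)>s$. Dividing the right side by $\sqrt{e^sZ(x)Z(y)}$ shows that it is positive exactly when

$$2\sinh\frac{H(x)-H(y)-s}2+\mathcal N\sqrt{2\omega_{x,y}}>0.$$

These two events have equal probability for every $s$. Therefore

$$H(x)-H'(y)\ \overset{d}{=}\ H(x)-H(y)+2\,\mathrm{arcsinh}\Big(\mathcal N\sqrt{\omega_{x,y}/2}\Big). \tag{23}$$

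At $x=y$ this gives the law of the length in terms of the one-point distribution:

$$\mathbb E\,e^{-q^2\omega_{0,0}/4}=\mathbb E\cos\Big(q\sinh\frac{H(0)-H'(0)}2\Big).$$

The last term of (23) is symmetric conditionally on $H$. Comparing variances, we obtain

$$\mathrm{Cov}\big(H(x),H(y)\big)=2\,\mathbb E\,\mathrm{arcsinh}^2\Big(\mathcal N\sqrt{\omega_{x,y}/2}\Big). \tag{24}$$

A formal small-time expansion of (24) provides a check, which is not part of the proof. The right side is $\mathbb E(\omega-\omega^2/2+\dots)$. At leading order, the covariance at distance $d$ is thus $C(d)=\int_0^\infty e^{-(dr+r^2)/t}dr$. The exponent in $\omega_{0,0}$ has mean $-r^2/t$ and, at this order, variance $6C(0)-8C(r)+2C(2r)$. Hence

$$\begin{aligned}\mathrm{Var}\,H(0)&=C(0)-\tfrac12C(0)^2+\int_0^\infty e^{-r^2/t}\big[3C(0)-4C(r)+C(2r)\big]dr+\dots\\&=\frac{\sqrt{\pi t}}2+\Big(\frac12+\frac{5\pi}8-\frac{4\pi}{3\sqrt3}\Big)t+\dots\end{aligned}$$

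With $t=8\lambda^3$, both terms agree with the second cumulant computed in [1].

(iv) *large time limit:*

Let $\mathfrak h_t(x)=\gamma^{-1}[H(2\gamma^2x)+t/24]$. As $t\to\infty$, this process converges in law, uniformly on compact sets, to $\mathfrak h(x)=\mathcal A(x)-x^2$ [6]. Here $\mathcal A$ is the Airy$_2$ process, whose one-point law is the GUE Tracy-Widom distribution $F_2$. Put

$$S_t(x,y)=\gamma^{-1}\ln\Big(2\gamma^2\int_0^\infty e^{\gamma[\mathfrak h_t(x-r)+\mathfrak h_t(y+r)]}\,dr\Big).$$

With $u=e^{t/24-\gamma a}$ and $v=e^{t/24-\gamma b}$, Eq. (2) gives

$$\lim_{t\to\infty}\mathbb E\exp\Big(-e^{\gamma(\mathfrak h_t(x)-a)}-e^{\gamma(\mathfrak h_t(y)-b)}-e^{\gamma(S_t(x,y)-a-b)}\Big)=F_2(a+x^2)\,F_2(b+y^2). \tag{25}$$

If the integral defining $S_t$ is restricted to $r\le L$, Laplace's method shows that $S_t$ converges to $\max_{0\le r\le L}[\mathfrak h(x-r)+\mathfrak h(y+r)]$, jointly with $\mathfrak h_t$. The remaining part of the integral corresponds to $S_t(x-L,y+L)$, and (25) itself controls it. Dropping the first two terms in the exponent, we find for any $a,b$

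$$\limsup_{t\to\infty}\mathbb P\big(S_t(x-L,y+L)>a+b\big)\le\frac{1-F_2(a+(x-L)^2)\,F_2(b+(y+L)^2)}{1-e^{-1}}.$$

The right side tends to zero as $L\to\infty$. Therefore $S_t(x,y)$ converges, jointly with $\mathfrak h_t$, to $\mathfrak h(x)+\mathfrak h(y)+D_{x,y}$, where

$$D_{x,y}=\sup_{r\ge0}\big[\mathcal A(x-r)-\mathcal A(x)+\mathcal A(y+r)-\mathcal A(y)-2(y-x)r-2r^2\big]\ \ge0.$$

The exponential in (25) becomes an indicator function. Absorbing $x^2$ and $y^2$ into $a$ and $b$, we obtain

$$\mathbb P\big(\mathcal A(x)\le a,\ \ \mathcal A(y)\le b,\ \ \mathcal A(x)+\mathcal A(y)+D_{x,y}\le a+b\big)=F_2(a)\,F_2(b). \tag{26}$$

This holds first at continuity points, and then for all $a,b$ by right continuity.

The same convergence gives $\gamma^{-1}\ln\omega\to D_{x,y}$, with $\omega$ evaluated at $2\gamma^2x$ and $2\gamma^2y$. Let $\chi,\chi'$ be independent Tracy-Widom variables, and let $\varsigma=\pm1$ be a fair sign independent of $\mathcal A$. The limit of (23) is the first identity below, and the second follows from it by comparing variances:

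$$\chi-\chi'\ \overset d=\ \mathcal A(x)-\mathcal A(y)+\varsigma D_{x,y},\qquad \mathrm{Cov}\big(\mathcal A(x),\mathcal A(y)\big)=\tfrac12\,\mathbb E\,D_{x,y}^2. \tag{27}$$

In particular,

$$\sup_r\big[\mathcal A(r)+\mathcal A(-r)-2\mathcal A(0)-2r^2\big]\ \overset d=\ |\chi-\chi'|. \tag{28}$$

Let us compare these results with earlier ones. Let $M=\sup_r[\mathcal A(r)+\mathcal A(-r)-2r^2]$. At $x=y=0$, Eq. (26) gives the complete joint law

$$\mathbb P\big(\mathcal A(0)\le a,\ M\le\mu\big)=F_2(a)\,F_2(\mu-a),\qquad a\le\mu/2.$$

Since $M\ge2\mathcal A(0)$, the boundary case $a=\mu/2$ is the theorem of Baik and Liu [11], that $M/2$ has the law of $\max(\chi,\chi')$. Equation (2) extends their theorem in three directions: to unequal thresholds, to distinct points, and to finite time.

The case $x=y$ of (23) has the form of Bougerol's identity for Brownian motion [18], with the KPZ profile in place of the Brownian path. A different quadratic functional, which corresponds to $\int Z(x)^2dx$ and to reflection of the disorder in time only, was solved for the log-gamma polymer in [19]. We are not aware of an earlier statement of (2), (21), (23) or (26).

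For $x<y$, Eq. (2) gives the Laplace transform of $(Z(x),Z(y),W_{x,y})$ on a two-dimensional surface only. It does not by itself determine the two-point distribution. It identifies the deviation from independence, through (22)–(24), in terms of the single observable $W_{x,y}$.

In summary, the Fredholm determinant of the one-point problem also governs a two-point problem, once the mirror overlap is included. This yields an exact joint distribution for the continuum DP at every length and temperature, together with exact expressions for the spatial correlations of the free energy and of its Airy$_2$ limit.

---

[1] P. Calabrese, P. Le Doussal and A. Rosso, EPL **90**, 20002 (2010), arXiv:1002.4560.

[2] V. Dotsenko, EPL **90**, 20003 (2010).

[3] T. Sasamoto and H. Spohn, Phys. Rev. Lett. **104**, 230602 (2010).

[4] G. Amir, I. Corwin and J. Quastel, Comm. Pure Appl. Math. **64**, 466 (2011).

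[5] P. Calabrese and P. Le Doussal, Phys. Rev. Lett. **106**, 250603 (2011); T. Imamura and T. Sasamoto, Phys. Rev. Lett. **108**, 190603 (2012).

[6] J. Quastel and S. Sarkar, J. Amer. Math. Soc. **36**, 251 (2023); B. Virág, arXiv:2008.07241; X. Wu, arXiv:2301.00547.

[7] M. Prähofer and H. Spohn, J. Stat. Phys. **108**, 1071 (2002).

[8] S. Prolhac and H. Spohn, J. Stat. Mech. P01031 (2011); T. Imamura, T. Sasamoto and H. Spohn, J. Phys. A **46**, 355002 (2013).

[9] V.-L. Nguyen and N. Zygouras, Int. Math. Res. Not. **2017**, 3732; E. Dimitrov, arXiv:2006.15934.

[10] J. Baik and E. M. Rains, Duke Math. J. **109**, 1 and 205 (2001).

[11] J. Baik and Z. Liu, Electron. Commun. Probab. **18** (2013), arXiv:1308.1070.

[12] C. Mueller, Stochastics Stochastics Rep. **37**, 225 (1991); G. R. Moreno Flores, Ann. Probab. **42**, 1635 (2014).

[13] I. Corwin, T. Seppäläinen and H. Shen, J. Stat. Phys. **160**, 1027 (2015). The model was introduced independently by N. O'Connell and J. Ortmann, Electron. J. Probab. **20** (2015).

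[14] G. J. Heckman and E. M. Opdam, Ann. Math. **145**, 139 (1997).

[15] A. Borodin, I. Corwin, L. Petrov and T. Sasamoto, Compos. Math. **151**, 1 (2015).

[16] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed. (Oxford, 1995), Ch. III; A. Borodin, Adv. Math. **306**, 973 (2017).

[17] T. Alberts, K. Khanin and J. Quastel, Ann. Probab. **42**, 1212 (2014).

[18] P. Bougerol, Ann. Inst. H. Poincaré B **19**, 369 (1983).

[19] E. Bisi, N. O'Connell and N. Zygouras, Selecta Math. **27** (2021), arXiv:2001.09145.
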